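\documentclass[runningheads,a4paper,envcountsame,envcountsect]{llncs}
\usepackage{amssymb,amsmath}
\usepackage{times}

\begin{document}

\title{A Counting Proof of the Local Broadcast Lower Bound in Radio Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Counting Proof of the Local Broadcast Lower Bound}
\institute{}
\maketitle

\begin{abstract}
In local broadcast, each sender in a radio network has to get its message to
all of its neighbors. Ghaffari, Haeupler, Lynch and Newport proved that this
can take $\Omega(\Delta\log n)$ rounds in an $n$-node network with contention
$\Delta$, even under centralized control. We prove their theorem by a
one-paragraph counting argument: for a suitable family of networks, a short
transmission schedule gives a short description of the network, and there are
too few short descriptions. The argument uses no probabilistic estimates, and
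it widens the range of the theorem from $20\ln n\le\Delta\le n^{0.1}$ to
$2\le\Delta\le n^{1/2-\varepsilon}$. The same networks also give their lower
bound on progress in the dual graph model.
\end{abstract}

\section{Introduction}

A radio receiver hears a neighbor only while its other neighbors are silent.
The \emph{local broadcast problem} asks how quickly, under this constraint,
every sender can be heard by all of its neighbors. If the network has $n$ nodes
and no node has more than $\Delta$ sending neighbors, then a variant of the
\emph{Decay} strategy of Bar-Yehuda et al.~\cite{BGI92} finishes in
$O(\Delta\log n)$ rounds with high probability. The main theorem of Ghaffari,
Haeupler, Lynch and Newport~\cite{GHLN12} is that this is optimal, even for a
centralized algorithm that knows the network.

Their proof samples a random bipartite graph and controls its degrees with a
Chernoff bound. Given a short schedule, it sets aside the senders that ever
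transmit alone and picks one of the others using a potential function. It then
applies the FKG inequality to show that a random receiver has a noticeable
chance of missing this sender. A union bound over schedules completes the
argument.

In this paper, we replace all of these steps by one injection. Take a set $A$ of
$\Delta-1$ senders and, for each sender $s\notin A$, create a receiver adjacent
to $A\cup\{s\}$. To be heard there, $s$ must transmit while all of $A$ is
silent. So anyone who knows a successful schedule, and is told in which rounds
$A$ is silent, can work out $A$: it consists of the senders that transmit in
none of those rounds. This describes $A$ with one bit per round, whereas a
typical $A$ needs order $\Delta\log n$ bits. The schedule must be described too,
but if the network is built from many sets $A$, then they all share this cost.

\underline{In summary:} we (1) give a short, self-contained proof of the
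$\Omega(\Delta\log n)$ acknowledgment lower bound in the classical model;
(2) extend it to a wider range of $\Delta$; and (3) obtain the progress lower
bound for the dual graph model from the same count.

\begin{figure}[t]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
 & \bf Lower Bound & \bf Range in \cite{GHLN12} & \bf Range Here\\ \hline\hline
\bf Classical, Ack. & $\Omega(\Delta\log n)$ & $[20\ln n,\;n^{0.1}]$
 & $[2,\;n^{1/2-\varepsilon}]$\\ \hline
\bf Dual Graph, Prog. & $\Omega(\Delta'\log n)$ & $[20\ln n,\;n^{1/11}]$
 & $[3,\;n^{1/2-\varepsilon}]$\\ \hline
\end{tabular}
\caption{The two lower bounds and the values of the contention for which they
are proved. Here $\varepsilon>0$ is any constant and $n$ is large.}
\label{fig:results}
\end{figure}

\paragraph{Result Details:}
Both of our bounds equal
\[
 \ell(n,\Delta)\;=\;\frac{\Delta-1}{4}\,\log\frac{n}{\Delta^2}
\]
rounds, where $\log$ is to base $2$ throughout. For $2\le\Delta\le n^{0.1}$,
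this is at least $\frac{1}{10}\Delta\log n$; the bound in~\cite{GHLN12} is
$\frac{1}{100}\Delta\ln n$. As in that paper, the bounds hold for every
execution, so they apply to randomized and centralized algorithms, with or
without collision detection. Figure~\ref{fig:results} compares the ranges.

\section{Model}

We use the two models of~\cite{GHLN12}. In the \emph{classical model}, the
network is an undirected graph $G$ on $n$ nodes, and time is divided into
synchronous rounds. In each round, a node either transmits or listens. A
listening node \emph{hears} a neighbor when that neighbor transmits and no other
neighbor does. With collision detection, a listener can also tell a collision
from silence, but a collision still delivers no message.

In the \emph{dual graph model}, the network is a pair $G\subseteq G'$ of graphs
on the same nodes. The edges of $G$ are \emph{reliable} and the other edges of
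$G'$ are \emph{unreliable}. In each round, an adversary sees who transmits and
then activates any unreliable edges it likes. The classical rule is applied to
the reliable and activated edges.

\paragraph{Notation:}
We write $[k]=\{1,\dots,k\}$, and $N_G(v)$ for the set of neighbors of $v$ in
$G$. An event holds \emph{w.h.p.} if it has probability at least $1-1/n$.

\section{Problem}

\paragraph{One-Shot Setting:}
For a lower bound, it is enough to treat the following special case of local
broadcast. The network is bipartite, with \emph{senders} on one side and
\emph{receivers} on the other. Each sender is given one message at the start of
round $1$, and there are no later inputs. As in the lower bounds
of~\cite{GHLN12}, a receiver obtains the message of a sender $s$ only by hearing
$s$; messages are not relayed or combined. The \emph{contention} of a receiver
is its degree, measured in $G'$ in the dual graph model. We write $\Delta$ for
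the maximum contention in the classical model, and $\Delta'$ in the dual graph
model.

\paragraph{Time Bounds:}
Each sender eventually \emph{acknowledges} its message, and w.h.p.\ all of its
$G$-neighbors must have received the message by then. In our networks all
receivers have the same contention $k$, and the two time bounds
of~\cite{GHLN12} impose the following requirements.
\begin{enumerate}
\item \emph{Acknowledgment bound:} Each sender that has a neighbor acknowledges
by round $1+f_{ack}(k)$, w.h.p.
\item \emph{Progress bound:} Let $T>1+f_{prog}(k)$ be a round. For each
receiver, the probability that it has received no message by round $T$, although
one of its $G$-neighbors has not yet acknowledged, is at most $1/n$.
\end{enumerate}

\section{Related Work}

{\bf Radio Networks}: The classical model is due to Chlamtac and
Kutten~\cite{CK85}; for the dual graph model, see Kuhn et al.~\cite{KLNOR10}.
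The closest earlier work is~\cite{GHLN12}, and we know of no simpler proof of
its acknowledgment bound than the one given there. We keep one feature of that
proof, which goes back to Alon et al.~\cite{ABLP91}: the senders are few
compared with the receivers, so that there are few schedules. Our dual graph
network and its adversary are adapted from the proxy construction
in~\cite{GHLN12}.

Newport~\cite{N14} simplified many radio network lower bounds by reductions from
a hitting game. Those results concern wake-up and global broadcast, and they
build on the combinatorial theorem of~\cite{ABLP91}. Davies~\cite{D23} proved an
$\Omega(\Delta\log n)$ bound on the cost of simulating a broadcast round in the
beeping model. There the logarithm comes from the length of the messages, which
plays no role here.

\medskip\noindent
{\bf Group Testing}: Two ideas in our proof are standard in this
area~\cite{DH00}. One is to recover a set by discarding every item that occurs
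in a test disjoint from it, as in the superimposed codes of Kautz and
Singleton~\cite{KS64}. The other is that $L$ tests have at most $2^L$ outcomes.
Applied directly to the neighborhoods of $n$ receivers, the second idea gives at
most $\log n$. Using all $\Delta$-sets of senders as neighborhoods and invoking
the known bounds for cover-free families still loses a factor of $\log\Delta$;
this is the gap between the bounds of Gonen et al.~\cite{GLS22} for non-adaptive
testing on a prescribed set system. The step we add is to apply the two ideas to
the \emph{choice of the network}, with a single schedule decoding all of its
parts.

\section{Lower Bound in the Classical Radio Broadcast Model}
\label{sec:classical}

In this section, we prove the main theorem.

\begin{theorem}\label{thm:ack}
For all integers $n$ and $\Delta$ with $2\le\Delta\le\sqrt n$, there is a
one-shot setting in the classical model, with $n$ nodes and all receiver degrees
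equal to $\Delta$, in which every execution needs at least $\ell(n,\Delta)$
rounds before each receiver has the messages of all of its neighbors. If
$\Delta\le n^{0.1}$, this is at least $\frac1{10}\Delta\log n$ rounds.
\end{theorem}

We begin with the networks. Fix integers $1\le d<\eta$ and a set $S$ of $\eta$
senders. A \emph{list} is a sequence $A=(A_1,\dots,A_\eta)$ of $d$-element
subsets of $S$, with repetitions allowed. The network $G_A$ has, for each
$i\in[\eta]$ and each $s\in S\setminus A_i$, a receiver $r_{i,s}$ with
\[
 N_{G_A}(r_{i,s})=A_i\cup\{s\}.
\]

A \emph{transmission schedule} of length $L$ is a sequence
$\sigma=(\sigma_1,\dots,\sigma_L)$ of subsets of $S$, where $\sigma_t$ is the
set that transmits in round $t$. We say that $\sigma$ \emph{serves} $A$ if, for
each $i\in[\eta]$ and each $s\in S\setminus A_i$, there is a round $t$ with
$s\in\sigma_t$ and $\sigma_t\cap A_i=\emptyset$. This is exactly what is needed
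for each $r_{i,s}$ to hear $s$. Letting the senders transmit one at a time
serves every list. The following lemma is the core of the proof.

\begin{lemma}\label{lem:count}
There is a list that is served by no schedule of length less than
$\frac12\log\binom{\eta}{d}$.
\end{lemma}

\begin{proof}
Let $L$ be the least integer such that every list is served by a schedule of
length at most $L$. We must show that $L\ge\frac12\log\binom{\eta}{d}$. For each
list $A$, choose a schedule $\sigma$ that serves it, padded with empty rounds to
length $L$. Let
\[
 Q_i=\{t\in[L]:\sigma_t\cap A_i=\emptyset\}
\]
be the set of rounds in which $A_i$ is silent. No member of $A_i$ transmits in a
round of $Q_i$. Every other sender does, because $\sigma$ serves $A$. Therefore
\[
 A_i=S\setminus\bigcup_{t\in Q_i}\sigma_t
 \qquad\text{for every } i\in[\eta],
\]
and so the map $A\mapsto(\sigma,Q_1,\dots,Q_\eta)$ is injective. There are
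$\binom{\eta}{d}^{\eta}$ lists, $2^{\eta L}$ choices of $\sigma$, and $2^L$
choices of each $Q_i$. Hence $\binom{\eta}{d}^{\eta}\le 2^{2\eta L}$, as
required. \qed
\end{proof}

It remains to choose the parameters.

\begin{proof}[of Theorem~\ref{thm:ack}]
Let $\eta=\lfloor\sqrt n\rfloor$ and $d=\Delta-1$, so that $1\le d<\eta$, and
take the list $A$ from Lemma~\ref{lem:count}. Every receiver of $G_A$ has degree
$\Delta$, and $G_A$ has $\eta+\eta(\eta-d)\le\eta^2\le n$ nodes. Add isolated
senders to bring the number to $n$.

Suppose that, in some execution, every receiver has heard all of its neighbors
by round $L$. Then the transmissions of $S$ in the first $L$ rounds form a
schedule that serves $A$. Since $\Delta\le\sqrt n$, we have
$\eta/d\ge(\sqrt n-1)/(\Delta-1)\ge\sqrt n/\Delta$, and thus
\begin{equation}\label{eq:length}
 L\;\ge\;\frac12\log\binom{\eta}{d}\;\ge\;\frac d2\log\frac{\eta}{d}
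 \;\ge\;\frac{\Delta-1}{2}\log\frac{\sqrt n}{\Delta}\;=\;\ell(n,\Delta).
\end{equation}
If $\Delta\le n^{0.1}$, then
$\ell(n,\Delta)\ge\frac15(\Delta-1)\log n\ge\frac1{10}\Delta\log n$. \qed
\end{proof}

For large $n$ and any real $\Delta\in[20\ln n,n^{0.1}]$, applying the theorem to
$\lfloor\Delta\rfloor$ gives at least $\frac1{20}\Delta\log n$ rounds. This
recovers the statement in~\cite{GHLN12}, including its constant. The bound on
the delay function follows at once.

\begin{corollary}
If $n>4$, then every local broadcast algorithm for the network of
Theorem~\ref{thm:ack} has $f_{ack}(\Delta)\ge\ell(n,\Delta)-1$.
\end{corollary}

\begin{proof}
Each sender in $S$ acknowledges late with probability at most $1/n$, and
acknowledges before reaching all of its neighbors with probability at most
$1/n$. Since $2\eta/n<1$, some execution has none of these failures. In that
execution, all messages are delivered by round $1+f_{ack}(\Delta)$. \qed
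\end{proof}

\section{Lower Bound in the Dual Graph Model}

Lemma~\ref{lem:count} asks each receiver to hear just one designated neighbor.
With unreliable edges, an adversary can make that neighbor the only one the
receiver is able to hear. The same network therefore gives a bound on progress.

\begin{theorem}\label{thm:prog}
For all integers $n$ and $\Delta'$ with $2\le\Delta'\le\sqrt n$, there is a
one-shot setting in the dual graph model, with $n$ nodes and all receiver
$G'$-degrees equal to $\Delta'$, and an adversary against which every execution
needs at least $\ell(n,\Delta')$ rounds before each receiver has some message.
If $\Delta'\ge3$, then every local broadcast algorithm for this network has
$f_{prog}(\Delta')\ge\ell(n,\Delta')-2$.
\end{theorem}

\begin{proof}
Let $G'$ be the network built for Theorem~\ref{thm:ack} with $\Delta=\Delta'$,
and let the reliable edges be the edges $\{s,r_{i,s}\}$. The adversary activates
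all unreliable edges at $r_{i,s}$ in the rounds in which $s$ transmits, and none
of them in the other rounds. Then $r_{i,s}$ can receive a message only when $s$
transmits and $A_i$ is silent. So if every receiver has a message by round $L$,
the first $L$ rounds serve $A$, and~\eqref{eq:length} gives
$L\ge\ell(n,\Delta')$.

For the second claim, let $T=\lfloor f_{prog}(\Delta')\rfloor+2$. If $r_{i,s}$
has no message by round $T$, then either the progress bound fails at $r_{i,s}$,
or $s$ has acknowledged before reaching all of its $G$-neighbors. This accounts
for one event per receiver and one per sender in $S$, each of probability at
most $1/n$. As $d=\Delta'-1\ge2$, the number of events is
$\eta(\eta-d)+\eta<n$. Some execution avoids them all, and hence
$T\ge\ell(n,\Delta')$. \qed
\end{proof}

\end{document}
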